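\documentclass[10pt,reqno]{article}
\usepackage[b5paper,top=1.2in,left=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{MainThm}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\hR}{\mathfrak{h}_\R^*}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ox}{\otimes}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\Uqq}{\cU_{q\til{q}}}

\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the tensor product decomposition for positive
representations of the split real quantum Borel subalgebra}
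\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ip showed that the positive representations $\cP_\lambda$ of $\Uqq(\g_\R)$ all have the same restriction $\cP$ to the Borel subalgebra, and that $\cP\ox\cP\simeq M\ox\cP$ for a trivial module $M$. The known proofs use either a GNS construction and its multiplicative unitary, or sequences of cluster mutations. We give a direct proof, uniform in the Dynkin type. The generators are sums of exponentials, and we delete the unwanted terms one at a time by a single identity in one variable.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\g$ be a complex simple Lie algebra. For $|q|=1$ the Drinfeld--Jimbo quantum group of $\g$ has a split real form, in which the Chevalley generators are self-adjoint. These generators act by unbounded operators, and tensor products of representations are hard to decompose. For the Borel subalgebra the answer is known and is very simple. The purpose of this paper is to give it an equally simple proof.

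\subsection{Positive representations}
The positive representations $\cP_\lambda$ of the modular double $\Uqq(\g_\R)$ were studied for $\mathfrak{sl}_2$ by Ponsot and Teschner \cite{PT}, and were constructed in higher rank by Frenkel and Ip \cite{FI,Ip1,Ip2}. Each reduced word of the longest Weyl group element $w_0$ gives a model of $\cP_\lambda$ on $L^2(\R^N)$, $N=l(w_0)$, in which the generators $\be_i,\ff_i,K_i$ are positive self-adjoint operators. The generators of the other half of the modular double are real powers of these.

\subsection{Quantum Teichm\"uller theory and the Borel part}
For $\mathfrak{sl}_2$ the Borel subalgebra is the quantum plane. Frenkel and Kim \cite{FK} decomposed the tensor square of its standard representation, and recovered the mutation operator of quantum Teichm\"uller theory from the multiplicity spaces. Ip \cite{Ip4} extended the decomposition to every $\g$. His proof introduces a $C^*$-algebra with a continuous PBW basis, identifies its GNS representation with a multiple of $\cP_\lambda$, and applies the multiplicative unitary.

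A second proof, which is the work closest to ours, appears in \cite{Ip6}. It treats the Borel subalgebra generated by the $\ff_i$ and $K_i$. It relies on the cluster realization of quantum groups \cite{SS,Ip5}, and obtains the decomposition from three flips of a triangulation. Each flip is a sequence of quiver mutations extracted from a factorization of the $R$-matrix. The cluster theory is developed in general in \cite{GS}. More recently, the Borel part has been made into a locally compact quantum group in type $A$ \cite{DSSV} and in the classical types \cite{DJM}.

\subsection{Main results}
Let $\Uqq(\fb_\R)$ be the subalgebra generated by the $\be_i$, $K_i^{\pm1}$ and their modular partners. We prove the following result of \cite[Theorem 3.1, Corollary 5.6]{Ip4}.

\begin{MainThm}
Let $\g$ be of any type. The restrictions of the $\cP_\lambda$ to $\Uqq(\fb_\R)$ are all unitarily equivalent to one representation $\cP$. There is a unitary equivalence
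\[
\cP\ox\cP\simeq M\ox\cP,
\]
where $\Uqq(\fb_\R)$ acts trivially on $M=L^2(\R^N)$.
\end{MainThm}

Here is the argument. The $\ff_i$ are sums of $2N$ exponentials in all, and we colour the terms of $\ff_i$ by $i$. The exponents can be placed in a row so that the commutator of two of them depends only on their colours and their order. If two neighbours have the same colour, their difference commutes with everything else, and a unitary function of that difference deletes one of them. A tensor product corresponds to two rows placed end to end. By choosing the reduced word, we can make the first row end in any colour we like, so it absorbs the second row term by term. One more deletion, in the middle of a row, shows that the $K_i$ can be rescaled freely. This removes both $\lambda$ and the $K_i$ of the second factor.

We use no weights, quivers, flips, $R$-matrix or pentagon relation, and we make no rank two computation. Two earlier facts about $\cP_\lambda$ are quoted. The first is its construction, which includes independence of the reduced word (Theorem \ref{thm:pos}). The second is the unitarity of Lusztig's automorphisms (Theorem \ref{thm:lus}). It serves only to exchange the two Borel subalgebras at the end, and is not needed for the version treated in \cite{Ip6}.

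Several ingredients are borrowed. Rows of this kind underlie Feigin's homomorphism \cite{Be}. Deletion is the rank one mechanism of \cite{Wo,FK}, and its formulation by form sums follows \cite{DSSV}. Alternating it with changes of reduced word imitates the proof that the totally positive unipotent matrices absorb the generators $x_i(t)$, $t>0$ \cite{Lu2}. Changing a parameter through the first letter of the word is an idea of \cite[Section 11]{Ip1} and \cite[Section 3]{Ip4}. Finally, our intertwiner is made of dilogarithms of the Heisenberg double type found in \cite{Ip5,Ip6}. What we add is a way to combine these ideas in which almost nothing is left to verify.

Section \ref{sec:prelim} collects the background. Section \ref{sec:borel} proves the deletion lemma and removes $\lambda$. Section \ref{sec:tensor} decomposes the tensor product and completes the proof, and Section \ref{sec:ex} works out types $A_1$ and $A_2$.

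\section{Preliminaries}\label{sec:prelim}
We write $\bi=\sqrt{-1}$ and $q=e^{\pi\bi b^2}$, with $0<b<1$ and $b^2$ irrational. Let $\alpha_i$, $i\in I$, be the simple roots and $\hR$ their real span. The invariant inner product is scaled so that $(\alpha_i,\alpha_i)=2b_i^2$, with $b_i=b$ for long roots, and $q_i=e^{\pi\bi b_i^2}$. Define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$. A \emph{word} means a reduced word $(i_1,\dots,i_N)$ of $w_0$. Every $i\in I$ is the first letter of some word and the last letter of some word, since $l(s_iw_0)=l(w_0s_i)=N-1$.

\subsection{Sums of positive operators}
On $L^2(\R^d)$ let $x_k$ be the coordinates and $p_k=\frac1{2\pi\bi}\partial/\partial x_k$. An \emph{affine operator} is the self-adjoint operator given by a real linear combination of $1$, the $x_k$ and the $p_k$. The commutator of two affine operators is a scalar, and the Weyl relations give
\begin{equation}\label{weyl}
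e^{2\pi\bi tA}Be^{-2\pi\bi tA}=B+2\pi\bi t[A,B],\qquad t\in\R.
\end{equation}
In particular, if $[A,B]=0$, then every unitary function of $A$ commutes with $B$.

For a self-adjoint operator $S\geq0$ put $S[\xi]=\|S^{1/2}\xi\|^2$, with value $\infty$ outside the domain of $S^{1/2}$. \emph{All sums of positive operators below are form sums}: $S+T$ is the self-adjoint operator with $(S+T)[\xi]=S[\xi]+T[\xi]$. It exists when this quantity is finite on a dense set \cite[Chapter VI]{Ka}. For exponentials of affine operators, the Hermite functions span such a set. Form sums are associative, commutative and compatible with unitary conjugation. If $K$ is multiplication by a positive function, then $(K\ox S)[\xi]=\int K(x)\,S[\xi(x,\cdot)]\,dx$, so $K\ox(S+T)=K\ox S+K\ox T$.

The form sum extends the ordinary sum. Hence it is the closure of the ordinary sum on any domain where the latter is essentially self-adjoint, and our convention agrees with that of \cite{Ip1,Ip2,Ip4}. For two families of self-adjoint operators, $\simeq$ means that a single unitary conjugates one family to the other.

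\subsection{Positive representations of $\Uqq(\g_\R)$}
As in \cite{Ip4}, we use the rescaled generators $\be_i=2\sin(\pi b_i^2)E_i$ and $\ff_i=2\sin(\pi b_i^2)F_i$, and the coproduct
\begin{equation}\label{coprod}
\Delta\be_i=1\ox\be_i+\be_i\ox K_i,\quad
\Delta\ff_i=\ff_i\ox1+K_i^{-1}\ox\ff_i,\quad
\Delta K_i=K_i\ox K_i.
\end{equation}
The modular partners act by $\til X_i=X_i^{1/b_i^2}$ for $X=\be,\ff,K$. Their coproduct is given by the same formulas.

Fix $\lambda\in\hR$ and a word $(i_1,\dots,i_N)$. Define $\hR$-valued functions $\mu_0,\dots,\mu_N$ and real functions $L_1,\dots,L_N$ on $\R^N$ by
\[
\mu_k=2\lambda+\sum_{j\leq k}x_j\alpha_{i_j},\qquad
L_k=\tfrac12(\alpha_{i_k},\mu_{k-1}+\mu_k),
\]
and define affine operators on $L^2(\R^N)$ by
\begin{equation}\label{yh}
y_{\pm k}=\pi(2p_k\pm L_k),\qquad h_i=\pi(\alpha_i,\mu_N).
\end{equation}

\begin{Thm}[\cite{Ip1,Ip2}; see also {\cite[Section 2.2]{Ip6}}]\label{thm:pos}
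For every word, $\cP_\lambda$ has a model on $L^2(\R^N)$ in which $\be_i,\ff_i,K_i$ are positive self-adjoint and
\begin{equation}\label{fK}
\ff_i=\sum_{k:\,i_k=i}\left(e^{y_{-k}}+e^{y_k}\right),\qquad K_i=e^{-h_i}.
\end{equation}
The models attached to different words are unitarily equivalent.
\end{Thm}

The coordinates of the references are $u_k=b_{i_k}x_k$ and $\lambda_i=(\alpha_i,\lambda)/b_i$, with signs as in the rank two formulas of \cite[Section 2.2]{Ip4}. One may take $\lambda$ dominant, because $\cP_\lambda\simeq\cP_{w\lambda}$ \cite{Ip1,Ip2}. We need no formula for the $\be_i$ or for the change of word.

\subsection{The quantum dilogarithm}
For $\beta>0$, Faddeev's quantum dilogarithm is
\[
\Phi_\beta(z)=\Phi_{1/\beta}(z)=\exp\int_{\R+\bi0}\frac{e^{-2\bi zt}}{4\sinh(\beta t)\sinh(t/\beta)}\,\frac{dt}{t}.
\]
It is holomorphic and has no zeros in the strip $|\operatorname{Im}z|<(\beta+\beta^{-1})/2$. We use the following standard properties \cite{FKV}:
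\begin{equation}\label{funceq}
\overline{\Phi_\beta(z)}\,\Phi_\beta(\bar z)=1,\qquad
\Phi_\beta(z-\tfrac{\bi\beta}2)=(1+e^{2\pi\beta z})\,\Phi_\beta(z+\tfrac{\bi\beta}2).
\end{equation}
Moreover, uniformly on closed substrips, $\Phi_\beta(z)\to1$ as $\operatorname{Re}z\to-\infty$, and $|\Phi_\beta(z)e^{-\pi\bi z^2}|\to1$ as $\operatorname{Re}z\to+\infty$.

The next identity is well known \cite{Wo,DSSV}. It is our only analytic tool, so we include a proof.

\begin{Lem}\label{lem:dilog}
Let $A,B$ be affine operators with $[A,B]=-2\pi\bi\beta^2$. Then the unitary $G=\Phi_\beta\big(\frac{B-A}{2\pi\beta}\big)$ satisfies $G(e^A+e^B)G^*=e^A$.
\end{Lem}
\begin{proof}
By the Stone--von Neumann theorem we may take $A=2\pi\beta p$ and $B=2\pi\beta(p+x)=e^{-\pi\bi x^2}Ae^{\pi\bi x^2}$ on $L^2(\R)$. We must show that
\begin{equation}\label{forms}
e^A[\Phi_\beta\xi]=e^A[\xi]+e^A[e^{\pi\bi x^2}\xi]\qquad\text{for all }\xi\in L^2(\R).
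\end{equation}
By the Paley--Wiener theorem, $e^A[\xi]$ is finite exactly when $\xi$ extends to the Hardy space $H^2$ of the strip $-\beta/2<\operatorname{Im}z<0$, and then $e^A[\xi]=\int|\xi(x-\bi\beta/2)|^2dx$. By the asymptotics above, $|\Phi_\beta(z)|$ lies between two positive multiples of $1+|e^{\pi\bi z^2}|$ on the closed strip. So the two sides of \eqref{forms} are finite for the same $\xi$. They are then equal, because for $z=x-\bi\beta/2$ the equations \eqref{funceq} give
\[
|\Phi_\beta(z)|^2=1+e^{2\pi\beta x}=1+|e^{\pi\bi z^2}|^2.\qedhere
\]
\end{proof}

\subsection{Lusztig's isomorphism}
Let $T_i$ be Lusztig's automorphisms, normalized as in \cite[Section 2.4]{Ip4}, so that $T_i(\be_i)=q_i\ff_iK_i^{-1}$ and $T_i(K_i)=K_i^{-1}$. They satisfy the braid relations. If $w\alpha_i=\alpha_j$, then $T_w(X_i)=X_j$ for $X=\be,\ff,K$ \cite{Lu1}.

\begin{Thm}[{\cite[Section 4]{Ip3}}]\label{thm:lus}
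Each $T_i$ is implemented on $\cP_\lambda$ by conjugation with a unitary operator.
\end{Thm}

The following consequence also appears, in another form, in \cite[Section 5]{Ip4}.

\begin{Cor}\label{cor:swap}
There is a unitary $\Omega$ on $\cP_\lambda$ with $\Omega\be_i\Omega^*=\ff_{i^*}$ and $\Omega K_i\Omega^*=K_{i^*}^{-1}$ for all $i$.
\end{Cor}
\begin{proof}
Write $T_{w_0}=T_wT_i$, where $w=w_0s_i$ sends $\alpha_i$ to $\alpha_{i^*}$. Then $T_{w_0}(K_i)=K_{i^*}^{-1}$ and $T_{w_0}(\be_i)=q_i\ff_{i^*}K_{i^*}^{-1}$. The last operator is obtained from $\ff_{i^*}$ by adding $h_{i^*}$ to each exponent in \eqref{fK}. Conjugation by the function $e^{\pi\bi(\mu_N,\mu_N)/2}$ fixes all $h_j$ and sends $y_{\pm k}$ to $y_{\pm k}-h_{i_k}$. Compose it with $T_{w_0}$.
\end{proof}

\section{The restriction to the Borel part}\label{sec:borel}
In this section and in Section \ref{sec:lower} we work with the generators $\ff_i,K_i$.

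\subsection{Chains}
\begin{Def}\label{def:chain}
A \emph{chain} is a finite sequence of affine operators $z_1,\dots,z_r$ with \emph{colours} $j_1,\dots,j_r\in I$, together with commuting affine operators $h_i$, $i\in I$, such that
\begin{equation}\label{chain}
[z_a,z_c]=-\pi\bi(\alpha_{j_a},\alpha_{j_c})\quad(a<c),\qquad
[z_a,h_i]=-\pi\bi(\alpha_{j_a},\alpha_i).
\end{equation}
Its \emph{generators} are $\ff_i=\sum_{a:\,j_a=i}e^{z_a}$ and $K_i=e^{-h_i}$.
\end{Def}

Removing members from a chain leaves a chain. We need two examples.

First, the model \eqref{fK} of $\cP_\lambda$ comes from the chain
\begin{equation}\label{row}
y_{-N},\ \dots,\ y_{-1},\ y_1,\ \dots,\ y_N,
\end{equation}
where $y_{\pm k}$ has colour $i_k$. Indeed, $2\pi\bi[p_j,L_k]$ is $(\alpha_{i_j},\alpha_{i_k})$ for $j<k$, half of this for $j=k$, and $0$ for $j>k$. Hence, for $j<k$ and $\epsilon=\pm1$,
\[
[y_{\epsilon j},y_{\pm k}]=\mp\pi\bi(\alpha_{i_j},\alpha_{i_k}),\qquad
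[y_{-k},y_k]=-\pi\bi(\alpha_{i_k},\alpha_{i_k}).
\]
Also $[y_{\pm k},h_i]=-\pi\bi(\alpha_{i_k},\alpha_i)$. These are the relations \eqref{chain}.

Second, let $(z_a;h_i)$ and $(z'_c;h'_i)$ be chains in disjoint sets of variables, and let $z'_c$ have colour $j'_c$. Their \emph{concatenation}
\begin{equation}\label{concat}
z_1,\ \dots,\ z_r,\ h_{j'_1}+z'_1,\ \dots,\ h_{j'_s}+z'_s,\qquad\text{with the operators }h_i+h'_i,
\end{equation}
is a chain, as one reads off from \eqref{chain}. Its generators are $\ff_i\ox1+K_i^{-1}\ox\ff'_i$ and $K_i\ox K'_i$, in agreement with \eqref{coprod}.

\begin{Lem}[Deletion]\label{lem:del}
Suppose that consecutive members $z_a,z_{a+1}$ of a chain have the same colour $j$. Then $G=\Phi_{b_j}\big(\frac{z_{a+1}-z_a}{2\pi b_j}\big)$ commutes with all $h_i$, and conjugates the generators of the chain to those of the chain with $z_{a+1}$ removed.
\end{Lem}
\begin{proof}
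By \eqref{chain}, $z_{a+1}-z_a$ commutes with all $h_i$ and with all other members of the chain, hence so does $G$. Since $[z_a,z_{a+1}]=-2\pi\bi b_j^2$, Lemma \ref{lem:dilog} shows that $G$ conjugates $e^{z_a}+e^{z_{a+1}}$ to $e^{z_a}$.
\end{proof}

\subsection{Independence of the parameter}
\begin{Prop}\label{prop:twist}
There is a strongly continuous family of unitaries $U(\nu)$ on $\cP_\lambda$, $\nu\in\hR$, such that for all $j\in I$
\[
U(\nu)\ff_jU(\nu)^*=\ff_j,\qquad U(\nu)h_jU(\nu)^*=h_j+\pi(\alpha_j,\nu).
\]
\end{Prop}
\begin{proof}
The $\alpha_{i^*}$ form a basis of $\hR$. It therefore suffices to construct a continuous family $U(t\alpha_{i^*})$, $t\in\R$, for each $i$, and to multiply these in a fixed order.

By Theorem \ref{thm:pos} we may use a word with $i_1=i$. The neighbours $y_{-1},y_1$ in \eqref{row} have the same colour. Let $G$ be the unitary that deletes $y_1$. Put
\[
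\gamma_0=0,\qquad\gamma_1=\alpha_i,\qquad\gamma_k=s_{i_k}\gamma_{k-1}\quad(2\leq k\leq N),
\]
so that $\gamma_N=-w_0\alpha_i=\alpha_{i^*}$. Write $\gamma_k-\gamma_{k-1}=c_k\alpha_{i_k}$ and let $D=\sum_kc_kp_k$. Then $2\pi\bi[D,\mu_k]=\gamma_k$, and so
\[
2\pi\bi[D,L_k]=\tfrac12(\alpha_{i_k},\gamma_{k-1}+\gamma_k).
\]
This vanishes for $k\geq2$, while $[D,L_1]=[p_1,L_1]$. As $L_1$ involves only $x_1$, the affine operator $\zeta=D-\frac12L_1$ commutes with $y_{-1}$ and with $y_{\pm k}$ for $k\geq2$. These are all the members that remain after the deletion. Furthermore $2\pi\bi[\zeta,h_j]=\pi(\alpha_j,\alpha_{i^*})$. By \eqref{weyl}, we can take $U(t\alpha_{i^*})=G^*e^{2\pi\bi t\zeta}G$.
\end{proof}

\begin{Thm}\label{thm:lambda}
Up to unitary equivalence, the family $(\ff_i,K_i)_{i\in I}$ on $\cP_\lambda$ does not depend on $\lambda$.
\end{Thm}
\begin{proof}
Use the same word for $\lambda$ and $\lambda'$. The function $L_k$ is $b_{i_k}^2x_k$ plus an affine function of $x_1,\dots,x_{k-1}$, and $\lambda$ enters only in its constant term. Solving a triangular system, we find a translation of $\R^N$ that carries all the $L_k$ for $\lambda$ to those for $\lambda'$. It matches the $\ff_i$, and it matches the $h_i$ up to additive constants. Proposition \ref{prop:twist} removes the constants.
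\end{proof}

\section{Decomposition of the tensor product}\label{sec:tensor}

\subsection{The generators $\ff_i$ and $K_i$}\label{sec:lower}
\begin{Thm}\label{thm:tensor}
There is a unitary $W$ on $\cP_\lambda\ox\cP_{\lambda'}$ such that for all $i\in I$
\[
W(\Delta\ff_i)W^*=\ff_i\ox1,\qquad W(\Delta K_i)W^*=K_i\ox1.
\]
\end{Thm}
\begin{proof}
Fix a word for the second factor, and denote its data by primes. List its chain as $z'_1,\dots,z'_{2N}$, with colours $j'_1,\dots,j'_{2N}$. For $0\leq m\leq2N$ put
\[
\ff_i^{(m)}=\ff_i\ox1+\sum_{c>m,\ j'_c=i}K_i^{-1}\ox e^{z'_c}.
\]
Thus $\ff_i^{(0)}=\Delta\ff_i$ and $\ff_i^{(2N)}=\ff_i\ox1$. We claim that
\begin{equation}\label{step}
\big(\ff_i^{(m-1)},\Delta K_i\big)_{i\in I}\simeq\big(\ff_i^{(m)},\Delta K_i\big)_{i\in I},\qquad1\leq m\leq2N.
\end{equation}
Both sides involve the first factor only through its operators $\ff_i,K_i$. So, by Theorem \ref{thm:pos}, we may check \eqref{step} using any word for the first factor. Choose one with $i_N=j'_m$. The left side then consists of the generators of the concatenation
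\[
y_{-N},\ \dots,\ y_N,\ h_{j'_m}+z'_m,\ \dots,\ h_{j'_{2N}}+z'_{2N}.
\]
The neighbours $y_N$ and $h_{j'_m}+z'_m$ have the same colour. Deleting the second by Lemma \ref{lem:del} gives the right side, which proves \eqref{step}.

After $2N$ steps we reach the family $(\ff_i\ox1,K_i\ox K_i)$. Regard the tensor product as the space of $\cP_\lambda$-valued $L^2$ functions of $x'\in\R^N$. At the point $x'$, the operator $K_i\ox K_i$ is $\exp(-h_i-\pi(\alpha_i,\mu'_N(x')))$. Define a unitary $V$ by
\[
(V\xi)(x')=U\big(\mu'_N(x')\big)^*\xi(x'),
\]
with $U$ as in Proposition \ref{prop:twist}. It commutes with $\ff_i\ox1$ and conjugates $K_i\ox K_i$ to $K_i\ox1$.
\end{proof}

\subsection{Proof of the Main Theorem}
By Corollary \ref{cor:swap} and Theorem \ref{thm:lambda}, the family $(\be_i,K_i)$ on $\cP_\lambda$ is independent of $\lambda$ up to unitary equivalence. The same unitaries intertwine the powers $\til\be_i,\til K_i$. This is the first assertion.

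Let $\sigma$ exchange the factors of $\cP_\lambda\ox\cP_\lambda$, and put $\Theta=\sigma(\Omega\ox\Omega)$. By \eqref{coprod}, $\Theta$ conjugates $\Delta\be_i$ to $\Delta\ff_{i^*}$ and $\Delta K_i$ to $\Delta K_{i^*}^{-1}$. It also conjugates $1\ox\be_i$ to $\ff_{i^*}\ox1$ and $1\ox K_i$ to $K_{i^*}^{-1}\ox1$. By Theorem \ref{thm:tensor}, conjugation by $\Theta^*W\Theta$ therefore acts as
\begin{equation}\label{final}
\Delta\be_i\longmapsto1\ox\be_i,\qquad\Delta K_i\longmapsto1\ox K_i.
\end{equation}

To obtain \eqref{final} for the modular partners, it remains to see that $\Delta\til\be_i=(\Delta\be_i)^{1/b_i^2}$; the corresponding fact for $K_i$ is clear. Let $z_1,\dots,z_r$ be a chain whose members all have colour $i$. Deleting $z_r,\dots,z_2$ in turn conjugates $\sum e^{z_a}$ to $e^{z_1}$. By Lemma \ref{lem:dilog} with $\beta=1/b_i$, and because $\Phi_{b_i}=\Phi_{1/b_i}$, the same unitaries conjugate $\sum e^{z_a/b_i^2}$ to $e^{z_1/b_i^2}$. Hence
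\[
\Big(\sum e^{z_a}\Big)^{1/b_i^2}=\sum e^{z_a/b_i^2}.
\]
Applying this to the terms of $\ff_i$ and of $\Delta\ff_i$ gives $\Delta\til\ff_i=(\Delta\ff_i)^{1/b_i^2}$. Conjugation by $\Theta^*$ gives the identity for $\be_i$.

Thus $\cP\ox\cP\simeq M\ox\cP$, where $M$ is the Hilbert space $L^2(\R^N)$ of the first factor with the trivial action. \qed

\begin{Rem}
In \cite{Ip4} the Main Theorem is deduced from a second theorem, which identifies a GNS space with $\cP\ox L^2(\R^n)$, $n=|I|$. Our proof bypasses it, and we neither construct a Haar weight nor rederive the PBW formulas given there. The equivalence itself, however, holds for \emph{every} normal semifinite faithful weight on the von Neumann algebra $\cM$ generated by the $\be_i^{\bi t},K_i^{\bi t}$ on $\cP$. Indeed, $\cM$ is properly infinite, since the Weyl pair $\be_1^{\bi t},K_1^{\bi s}$ generates a type $\mathrm{I}_\infty$ factor. Its commutant in the GNS representation is anti-isomorphic to $\cM$, hence also properly infinite, and so is its commutant on $\cP\ox L^2(\R^n)$. Two faithful normal representations on separable spaces with properly infinite commutants are unitarily equivalent \cite[Section V.3]{Ta}.
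\end{Rem}

\section{Examples}\label{sec:ex}
In the $m$-th step of \eqref{step}, with $j=j'_m=i_N$, the unitary is
\[
\Phi_{b_j}\Big(\frac{\eta_j+z'_m}{2\pi b_j}\Big),\qquad\eta_j=h_j-y_N=\pi(b_j^2x_N-2p_N).
\]
The operator $e^{\eta_j}$ is one of the two terms of $\be_j$ in this model \cite[Section 2.2]{Ip6}. This is how the Heisenberg double enters $W$, although the proof makes no use of it.

\subsection{Type $A_1$}
Take $\lambda=\lambda'=0$ and $u=bx_1$. Then $y_{\pm1}=\pi b(2p_u\pm u)$ and $h_1=2\pi bu$. In Proposition \ref{prop:twist} we have $G=\Phi_b(u)$ and $\zeta=b(p_u-u/2)$. The proof of Theorem \ref{thm:tensor} gives
\begin{align*}
W&=V\,\Phi_b\big(\tfrac{u+u'}2-p_u+p_{u'}\big)\,\Phi_b\big(\tfrac{u-u'}2-p_u+p_{u'}\big),\\
V&=\Phi_b(u)^*\,e^{-2\pi\bi u'(p_u-u/2)}\,\Phi_b(u).
\end{align*}

\subsection{Type $A_2$}
With the word $(2,1,2)$ in the second factor, the colours to be deleted are $2,1,2,2,1,2$. In the first factor we use the word $(2,1,2)$ to delete a $2$, and $(1,2,1)$ to delete a $1$. For the word $(2,1,2)$, Proposition \ref{prop:twist} has
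\[
(\gamma_1,\gamma_2,\gamma_3)=(\alpha_2,\ \alpha_1+\alpha_2,\ \alpha_1),\qquad\zeta=p_1+p_2-p_3-\tfrac12L_1,
\]
and produces $U(t\alpha_1)$. The other word produces $U(t\alpha_2)$.

\end{document}
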